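\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}

\title{A short proof of two detection results for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Xie and Zhang that L7n1 and the trefoil with its meridian are determined, among 2-component links, by their internally graded Khovanov homology over $\bZ/2$. The proof covers every orientation of these links.
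\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology $\Kh(L)$ of an oriented link $L\subset S^3$ \cite{Kho} carries a homological grading $h$ and a quantum grading $q$. Their difference $h-q$ is called the \emph{internal grading}. We take coefficients in $\bF=\bZ/2$ throughout. Links known to be determined by Khovanov homology include the unknot \cite{KM}, the trefoils \cite{BaSi}, and the torus link $T(2,6)$ \cite{Mar}.

Li, Xie and Zhang \cite{LXZ} added two links to this list. The first, $L_1=\mathrm{L7n1}$, consists of a trefoil, presented as a closed 2-braid, and the axis of that braid. The second, $L_2$, consists of a trefoil and a meridian. In \cite{LXZ} a chirality and an orientation are fixed for each link. Here they are arbitrary.

\begin{Theorem}\label{thm_main}
Let $i\in\{1,2\}$, and give $L_i$ either chirality and any orientation. If $L$ is an oriented 2-component link and there is an isomorphism $\Kh(L)\cong\Kh(L_i)$ preserving the internal grading, then $L$ and $L_i$ are isotopic as oriented links.
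\end{Theorem}

Write $P_L(t)$ for the Poincar\'e polynomial of $\Kh(L)$ in the internal grading. Mirroring replaces $t$ by $t^{-1}$. The product of these polynomials for the unknot and the left-handed trefoil is
\begin{align*}
Q(t)&=(t^{-1}+t)(t+2t^3+t^4+t^5+t^6)\\
&=1+3t^2+t^3+3t^4+2t^5+t^6+t^7.
\end{align*}
Theorem \ref{thm_main} follows from two independent propositions. One recognizes the link from its components, and the other finds the components.

\begin{Proposition}\label{prop_floer}
Suppose $L$ consists of a trefoil $K$ and an unknot $U$, and its link Floer homology satisfies $\dim\HFL(L)\le 12$.
\begin{enumerate}
\item If $|\lk(K,U)|=2$, then $K$ is a closed 2-braid with axis $U$.
\item If $|\lk(K,U)|=1$, then $U$ is a meridian of $K$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop_components}
Suppose $L$ is an oriented 2-component link with $P_L(t)=t^{-2n}Q(t)$ for some $n\in\bZ$. Then $L$ consists of a left-handed trefoil and an unknot with linking number $n$.
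\end{Proposition}

The general route is that of \cite{LXZ} and \cite{Mar}. One restricts the components using the work of Batson and Seed \cite{BaSe}, bounds $\HFL$ by $\Kh$, and uses the fact that $\HFL$ detects braids and the Thurston norm. The savings are in the two steps that do the work.

First, \cite{LXZ} obtains its version of Proposition \ref{prop_floer} from a parity theorem for the sutured Floer homology of tangles, proved with surgery triangles and sutured decompositions, and from two lemmas on the Alexander polynomial. We replace all of this by a comparison of Maslov gradings. Bookkeeping of this kind appears in the work of Martin \cite{Mar}, Binns--Martin \cite{BM} and Binns--Dey \cite{BD}. The last two papers show that knot Floer homology detects $L_1$ and $L_2$ respectively. Those results assume the bigraded group, whereas we have only a bound on its dimension, and we do not use them.

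Second, \cite{LXZ} excludes links with two unknotted components using a theorem on exchangeably braided links \cite{XZ}, the classification of 3-braids with unknotted closure, and the Khovanov homology of three more links. We exclude them by linear algebra, playing the Batson--Seed differential against Bar-Natan's \cite{BN}. This argument needs no information about the linking number, which is why all orientations are covered.

Section \ref{sec_HFL} collects the facts about link Floer homology that we use. The two propositions are proved in Sections \ref{sec_floer} and \ref{sec_components}, and the theorem in Section \ref{sec_main}.

\section{Link Floer homology}\label{sec_HFL}

Let $L=K\cup U$ be an oriented 2-component link with linking number $l$. The vector space $\HFL(L)$ has a Maslov grading $m\in\bZ$ and Alexander gradings $a,b\in\bZ+l/2$, which belong to $K$ and $U$ respectively. Its total dimension is unaffected by mirroring or reorienting $L$ \cite[Section 8]{OS1}.

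We fix a homogeneous basis, and refer to a generator by its gradings $(a,b;m)$. \emph{Column $a$} and \emph{row $b$} are the summands with a fixed value of $a$ and of $b$.

\begin{Proposition}[{\cite[Propositions 8.2 and 7.1]{OS1}}; see also {\cite[Section 2]{BM}}]\label{prop_formal}
\leavevmode
\begin{enumerate}
\item $\HFL(L)$ has equal dimensions in gradings $(a,b;m)$ and $(-a,-b;m-2a-2b)$.
\item Column $a$ has a differential that lowers $m$ by one and strictly lowers $b$. Its homology is $\HFK(K,a-l/2)\otimes V$, where $V$ has one generator in each of the Maslov gradings $0$ and $-1$. The same holds for rows, with $(K,a)$ and $(U,b)$ interchanged.
\end{enumerate}
\end{Proposition}

We refer to (1) as \emph{symmetry}. The topological input is the following.

\begin{Proposition}\label{prop_detect}
Suppose $U$ is unknotted and $l\neq0$. Let $s$ be the largest index of a nonzero row.
\begin{enumerate}
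\item \textup{(\cite[Corollary 2]{Mar})} If row $s$ has dimension $2$, then $K$ is a closed braid with axis $U$. The braid then has $|l|$ strands.
\item \textup{(\cite[Theorem 1.1]{OS2})} In the exterior of $L$, the relative homology class of a disk spanning $U$, punctured by $K$, has Thurston norm $2s-1$.
\end{enumerate}
\end{Proposition}

Now let $K$ be the right-handed trefoil and $U$ an unknot. The generators of $\HFK(K)$ have (Alexander, Maslov) gradings $(1,0)$, $(0,-1)$ and $(-1,-2)$. So all rows and columns are acyclic except for the following four, whose homology has one generator in each listed Maslov grading.
\begin{equation}\label{eq_table}
\begin{array}{c|c|c|c}
\text{column } l/2+1 & \text{column } l/2 & \text{column } l/2-1 & \text{row } l/2\\ \hline
0,\ -1 & -1,\ -2 & -2,\ -3 & 0,\ -1
\end{array}
\end{equation}
In particular, $s\ge l/2$, and every row and column has even dimension.

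\begin{Lemma}\label{lem_adjacent}
In this situation, if column $a$ has dimension $2$ and column $-a$ is acyclic, then the generators of column $a$ have the form $(a,b;m)$ and $(a,b-1;m-1)$. The corresponding statement holds for rows.
\end{Lemma}

\begin{proof}
In any 2-dimensional column the generators either cancel or both survive. In both cases their Maslov gradings differ by one. Write the generators of column $a$ as $(a,b;m)$ and $(a,b';m-1)$. By symmetry, the Maslov gradings in column $-a$ differ by $1-2(b-b')$, so $b-b'\in\{0,1\}$. The differential of column $-a$ is nonzero, so $b\ne b'$. The proof for rows is identical.
\end{proof}

\section{Proof of Proposition \ref{prop_floer}}\label{sec_floer}

\begin{proof}[Proof of Proposition \ref{prop_floer}]
After mirroring and reorienting, we may assume that $K$ is right-handed and that $l=\lk(K,U)$ is positive.

\medskip
{\bf Case 1.} $l=2$.
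By \eqref{eq_table} and symmetry, columns $0,\pm1,\pm2$ each have dimension at least $2$. This accounts for ten generators. Further generators outside column $0$ would come in multiples of four, so there are none. Thus columns $\pm1,\pm2$ have dimension $2$, column $0$ has dimension at most $4$, and the other columns vanish.

For $a=1,2$, Lemma \ref{lem_adjacent} shows that the four generators of columns $\pm a$ lie in rows $b,\ b-1,\ -b,\ 1-b$ for some integer $b$. No positive integer occurs twice in this list. Since $s\geq 1$, row $s$ has at most two generators outside column $0$.

Suppose row $s$ has dimension at least $4$. Then column $0$ consists of two generators in row $s$ and two in row $-s$. By symmetry, the sum of the Maslov gradings of the upper two exceeds that of the lower two by $4s\ge4$. On the other hand, by \eqref{eq_table} the differential of this column has rank one. In a suitable homogeneous basis, it cancels one upper generator against one lower generator, and the remaining two have Maslov gradings $-2$ and $-3$ in some order. The excess is therefore at most $1+1$, a contradiction.

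Hence row $s$ has dimension $2$, and Proposition \ref{prop_detect}(1) gives the conclusion.

\medskip
{\bf Case 2.} $l=1$.
We claim that $s=\frac12$. Suppose instead that $s\ge\frac32$. A trefoil is not a closed 1-braid, so row $s$ has dimension at least $4$ by Proposition \ref{prop_detect}(1). It follows that rows $\pm s$ have dimension $4$, rows $\pm\frac12$ have dimension $2$, and the other rows vanish. By \eqref{eq_table} and Lemma \ref{lem_adjacent}, the generators of row $\frac12$ are
\begin{equation}\label{eq_row}
(c,\tfrac12;0)\quad\text{and}\quad(c-1,\tfrac12;-1)\qquad\text{for some }c.
\end{equation}

By \eqref{eq_table} there is a generator $(-\frac12,b;-2)$, and by symmetry a generator $(\frac12,-b;-1-2b)$. If column $\frac12$ had dimension $2$, we would have $-1-2b\in\{-1,-2\}$. Since $b\in\bZ+\frac12$, this gives $b=\frac12$, contrary to \eqref{eq_row}. So columns $\pm\frac12$ have dimension at least $4$. Columns $\pm\frac32$ are nonzero, so they have dimension $2$ and there are no columns beyond them.

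By Lemma \ref{lem_adjacent}, the generators of column $\frac32$ are $(\frac32,e;0)$ and $(\frac32,e-1;-1)$ for some $e$. Rows $s$ and $-s$ are not adjacent, so $e\in\{-\frac12,\frac12,\frac32\}$. If $e=-\frac12$ or $e=\frac12$, symmetry gives a generator $(-\frac32,\frac12;-2)$ or $(-\frac32,\frac12;-3)$ respectively, contrary to \eqref{eq_row}. If $e=\frac32$, then \eqref{eq_row} holds with $c=\frac52$, but column $\frac52$ vanishes. This proves the claim.

By Proposition \ref{prop_detect}(2), the class of the punctured spanning disk is represented by a surface all of whose components have $\chi\ge0$. We keep this property when we cap off inessential boundary circles and join adjacent, oppositely oriented boundary circles by annuli. Since $l=1$, the boundary then consists of one longitude of $U$ and one meridian of $K$. The meridian is homologically nontrivial in the exterior of $L$, so the two curves lie on the same component, which must be an annulus. Thus $U$ is a meridian of $K$.
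\end{proof}

\section{Proof of Proposition \ref{prop_components}}\label{sec_components}

We use one complex that contains both the Bar-Natan and the Batson--Seed deformations. It is a simple form of Sano's equivariant $y$-ified Khovanov complex \cite{Sano}, which is modeled on \cite{GH}. We need no invariance properties, and construct it directly.

Fix a diagram of an oriented link $L=K_1\cup K_2$ with linking number $l$. Call a crossing \emph{mixed} if it involves both components. Let $R=\bF[H,w]$. Form the cube of resolutions $C$ using Bar-Natan's Frobenius algebra
\[
R[X]/(X^2+HX),\qquad \Delta(1)=1\otimes X+X\otimes1+H(1\otimes1),\qquad \Delta(X)=X\otimes X.
\]
At a crossing $c$, let $d_c$ be the saddle map from the 0-resolution to the 1-resolution, and let $d_c'$ be the reverse saddle map, both extended by zero. Set
\[
\partial=\sum_c d_c+w\sum_{c\text{ mixed}}d_c'.
\]
Give $H$ and $w$ the $(h,q)$-degrees $(0,-2)$ and $(2,2)$. Then $\partial$ has degree $(1,0)$. The internal degrees of $\partial,H,w$ are $1,2,0$.

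The check that $\partial^2=0$ follows \cite[Section 2]{BaSe}. Saddles at different crossings commute, so $\partial^2=w\sum_{c\text{ mixed}}(d_cd_c'+d_c'd_c)$. For an edge $e$ of the diagram, let $X_e$ be multiplication by $X$ on the circle through $e$. If $e,f$ are the edges of $K_1$ at a mixed crossing $c$, the formulas above give
\[
d_cd_c'+d_c'd_c=X_e+X_f+H.
\]
The terms $H$ cancel because the number of mixed crossings is even. At a self-crossing of $K_1$, the four operators $X_e$ agree in pairs in each resolution, so we may add them without changing the sum. Every edge of $K_1$ is then counted twice, and the sum is zero.

Setting $H=w=0$ gives the Khovanov complex. Two other specializations have known homology.

\begin{Theorem}\label{thm_special}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Section 2 and Corollary 4.4]{BaSe})} At $(H,w)=(0,1)$, the homology of $(C,\partial)$ has Poincar\'e polynomial $t^{-2l}P_{K_1}P_{K_2}$ in the internal grading. Consequently $P_L\ge t^{-2l}P_{K_1}P_{K_2}$, coefficient by coefficient.
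\item \textup{(\cite[Theorem 3.1]{Tur})} At $(H,w)=(1,0)$, the homology has dimension $4$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{lem_knotted}
If $P_L=t^{-2n}Q$, then $K_1$ and $K_2$ are not both unknots.
\end{Lemma}

\begin{proof}
The bidegrees of $H$ and $w$ are linearly independent, so every nonzero matrix entry of a homogeneous differential is a monomial. Cancel entries equal to $1$ by Gaussian elimination until none remain. This gives a free complex over $R$ that is bigraded homotopy equivalent to $(C,\partial)$, so Theorem \ref{thm_special} applies to it. Call its differential $M(H,w)$. Since $M(0,0)=0$, its generators form a basis of $\Kh(L)$.

Shift the internal grading so that these generators are counted by $Q$. There are eight of even degree and four of odd degree. An entry $H^iw^j$ of $M$ leads from a generator of some degree $k$ to one of degree $k+1-2i$. Hence $M$ consists of two blocks
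\[
A\colon R^8\to R^4\ \ (\text{even to odd}),\qquad B\colon R^4\to R^8\ \ (\text{odd to even}),\qquad BA=0.
\]
Moreover, $M(0,1)$ raises the degree by one, and $M(1,0)$ strictly lowers it.

Suppose both components are unknots. Then the homology of $M(0,1)$ has Poincar\'e polynomial $t^r(1+2t^2+t^4)$ for some $r$. The lowest generator, in degree $0$, survives because there are no generators in degrees $\pm1$. So $r=0$. In the identity
\[
Q-(1+2t^2+t^4)=(1+t)(t^2+2t^4+t^6),
\]
the last factor records the rank of $M(0,1)$ on each degree. Therefore $A(0,1)$ has rank $4$. It follows that $A$ is surjective over the fraction field of $R$, and so $B=0$.

Since $A(1,0)$ lowers the degree, its image misses the top generator, in degree $7$. Thus $M(1,0)$ has rank at most $3$, and its homology has dimension at least $12-2\cdot3=6$. This contradicts Theorem \ref{thm_special}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_components}]
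For every link, the reduced Khovanov homology satisfies $\dim\Kh=2\dim\Khr$ \cite[Corollary 3.2.C]{Shu}. For a knot, $\dim\Khr$ is odd. It equals $1$ only for the unknot \cite{KM}, and $3$ only for the trefoils \cite[Theorem 1.4]{BaSi}.

Theorem \ref{thm_special}(1) gives $\dim\Khr(K_1)\cdot\dim\Khr(K_2)\le3$. By Lemma \ref{lem_knotted}, the components are therefore a trefoil and an unknot. Both sides of the inequality in Theorem \ref{thm_special}(1) now have coefficient sum $12$, so they are equal:
\[
t^{-2n}Q(t)=t^{-2l}Q(t^{\pm1}),
\]
with the plus sign for the left-handed trefoil. The coefficients of $Q$ do not form a palindrome, so the trefoil is left-handed and $l=n$.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

The two homology theories are connected by a rank inequality, proved by Dowlin \cite[Corollary 1.7]{Dow} over $\bQ$ and by Nahm \cite[Corollary 1.4]{Nahm} over $\bZ/2$. For a 2-component link $L$ it reads
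\begin{equation}\label{eq_rank}
\dim\HFL(L)\le2\dim\Khr(L).
\end{equation}
We also use the value $\dim\Kh(L_1)=\dim\Kh(L_2)=12$, a routine computation recorded in \cite[Section 4]{LXZ}. It does not depend on chirality or orientation.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Mirroring both $L$ and $L_i$ if necessary, assume that the trefoil in $L_i$ is left-handed. Let $n$ be the linking number of $L_i$, so that $|n|=2$ if $i=1$ and $|n|=1$ if $i=2$. Since $\dim\Kh(L_i)=12=Q(1)$, Theorem \ref{thm_special}(1) gives
\[
P_L=P_{L_i}=t^{-2n}Q.
\]
By Proposition \ref{prop_components}, $L$ consists of a left-handed trefoil and an unknot with linking number $n$.

By \eqref{eq_rank} we have $\dim\HFL(L)\le\dim\Kh(L)=12$, so Proposition \ref{prop_floer} applies. Only one 2-braid closes to the left-handed trefoil. Hence, for either value of $i$, there is an isotopy from $L$ to $L_i$ as unoriented links.

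The linking numbers agree and are nonzero, so this isotopy preserves the orientations of both components or reverses both. Finally, $L_i$ is isotopic to its reverse. For $L_1$, rotate the standard picture by $\pi$ about a line meeting the braid axis at a right angle. For $L_2$, use the invertibility of the trefoil. Thus $L$ and $L_i$ are isotopic as oriented links.
\end{proof}

\begin{Remark}
We worked over $\bZ/2$ because Propositions \ref{prop_formal} and \ref{prop_detect} were originally stated over that field. They also hold over $\bQ$ (see \cite[Section 2]{BD} and \cite[Section 2]{LXZ}), and the arguments of Sections \ref{sec_HFL} and \ref{sec_floer} do not depend on the field. Since $\dim_\bQ\Khr(L;\bQ)\le\dim_\bF\Khr(L;\bF)$, one may equally use Dowlin's form of \eqref{eq_rank}, as is done in \cite{LXZ} and \cite{Mar}.
\end{Remark}

\begin{thebibliography}{OS08b}

\bibitem[BS22]{BaSi} J.~A. Baldwin and S.~Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. \textbf{171} (2022), 885--956.

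\bibitem[BN05]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BS15]{BaSe} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015), 801--841.

\bibitem[BD22]{BD} F.~Binns and S.~Dey, \emph{Rank bounds in link Floer homology and detection results}, arXiv:2201.03048.

\bibitem[BM20]{BM} F.~Binns and G.~Martin, \emph{Knot Floer homology, link Floer homology and link detection}, arXiv:2011.02005.

\bibitem[Dow24]{Dow} N.~Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. \textbf{37} (2024), 951--1010.

\bibitem[GH22]{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678.

\bibitem[Kho00]{Kho} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

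\bibitem[KM11]{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem[LXZ20]{LXZ} Z.~Li, Y.~Xie and B.~Zhang, \emph{Two detection results of Khovanov homology on links}, arXiv:2005.05897.

\bibitem[Mar22]{Mar} G.~Martin, \emph{Khovanov homology detects $T(2,6)$}, Math. Res. Lett. \textbf{29} (2022); arXiv:2005.02893.

\bibitem[Nah25]{Nahm} G.~Nahm, \emph{Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem[OS08a]{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

\bibitem[OS08b]{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. \textbf{21} (2008), 671--709.

\bibitem[San26]{Sano} T.~Sano, \emph{A $y$-ification of Khovanov homology}, arXiv:2602.17435.

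\bibitem[Shu14]{Shu} A.~Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\bibitem[Tur06]{Tur} P.~Turner, \emph{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications \textbf{15} (2006), 1335--1356.

\bibitem[XZ22]{XZ} Y.~Xie and B.~Zhang, \emph{On links with Khovanov homology of small ranks}, Math. Res. Lett. \textbf{29} (2022).

\end{thebibliography}

\end{document}
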